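# The exact spectrum of symmetrically self-similar graphs and the Krön–Teufl conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krön placed the spectrum of the simple random walk on a symmetrically self-similar graph between a Julia set and its union with a countable set. We replace these bounds by an exact formula. For bounded geometry we prove his conjecture that the Julia set is a Cantor set unless the cell graph is a path, and we show that the spectrum then has box dimension less than one. For graphs with an origin vertex we determine the spectral type. We also obtain the oscillation conjecture of Krön and Teufl and the differential transcendence conjecture of Kahane and Mishna.

## 1. Previous results

Let $P$ be the transition operator of a symmetrically self-similar graph of bounded geometry. The main theorem of Krön [Kr], also obtained by Malozemov and Teplyaev [MT2], is
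$$\mathcal J\subset \operatorname{spec}^{-1}P\subset \mathcal J\cup\mathcal D .$$
Here $\mathcal J$ is the Julia set of a rational function $d$, and $\mathcal D$ is a countable set. This leaves three questions. To my knowledge, the best results on them are as follows.

1. **Which points of $\mathcal D$ occur?** This is known in examples such as the Sierpiński graph [T]. Bajorin et al. [Ba] give a recursion for eigenvalue multiplicities on the finite approximating graphs. Sabot [S2] identifies the essential spectrum of a blow-up with the support of the density of states.

2. **When is $\mathcal J$ a Cantor set?** The conjecture of [Kr, §9] and [KT] is that this happens unless the cell graph is a path. It is still listed as open by Kahane and Mishna [KM]. They conjecture that, apart from the path case, the Green function at the origin is differentially transcendental, and they prove this for cells with two boundary vertices.

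3. **What is the spectral type?** Pure point spectrum is known for certain graphs with two-point cells [MT1], for Sierpiński graphs [T], and for almost every blow-up of a nested fractal [S1]. Singular continuous spectrum is known in examples, such as the doubled Sierpiński graph [Q] and a weighted half-line [CT].

Theorems 1 and 2 answer the first two questions completely. Theorem 3 answers the third for every graph with an origin vertex. Without an origin vertex we exclude absolutely continuous spectrum in the Cantor case, but we do not separate point from singular continuous spectrum on the Julia set.

## 2. Setting and new results

For a locally finite graph $Y$, let $P_Y$ be the transition operator on $\ell^2(Y)$, with weights $\deg x$, and let $\sigma(Y)$ be its spectrum. Fix $\theta\ge2$ and put
$$q=\frac1{\theta-1},\qquad I=[-q,1].$$

A *tiling* of $Y$ is a partition of its edges into complete graphs on $\theta$ vertices, called *tiles*. If $N_Y$ is the vertex–tile incidence matrix, then
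$$\langle (P_Y+q)y,y\rangle=\sum_T\Big|\sum_{x\in T}y(x)\Big|^2=\|N_Y^{\mathsf T}y\|^2. \tag{1}$$
So $\sigma(Y)\subset I$ for every tiled graph.

A *cell graph* is a finite connected graph $K$ with a set $B$ of $\theta$ pairwise non-adjacent vertices, such that:

- $K$ has a tiling, say with $\mu$ tiles;
- the group $\Gamma$ of automorphisms preserving $B$ is doubly transitive on $B$.

Put $C=V(K)\setminus B$, and let $k$ be the common degree of the vertices of $B$. Then $kq$ is a positive integer.

A *refinement* of a tiled graph replaces each tile $T$ by a copy $K_T$ of $K$, called a *cell*, glued along a bijection $B\to V(T)$. In any tiling of a refinement, each tile lies in a single cell, because it contains an interior vertex of a cell.

A *$K$-lattice* is the first term $X=X_0$ of a sequence of infinite, connected, locally finite tiled graphs in which $X_n$ is a refinement of $X_{n+1}$. An *origin* is a vertex belonging to every $X_n$. Refinement multiplies the degrees of old vertices by $kq$. Hence bounded degree, or the existence of an origin, forces $k=\theta-1$.

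Every symmetrically self-similar graph of [Kr] is a $K$-lattice with $K=\hat C$. The $X_n$ are its successive reduced graphs, tiled by cell boundaries, and an origin vertex is an origin. We do not require $X_n\cong X$ or bounded degree.

On $\ell^2(B)\oplus\ell^2(C)$ write $P_K=\begin{pmatrix}0&Q^*\\Q&P_C\end{pmatrix}$. Let $\Pi_+$ be the projection onto the constants in $\mathbb C^B$, and let $\Pi_-=1-\Pi_+$. By double transitivity,
$$\Lambda(\lambda):=\lambda-Q^*(\lambda-P_C)^{-1}Q=m_+(\lambda)\Pi_++m_-(\lambda)\Pi_-$$
for two rational functions $m_\pm$. Define $b$ and $R$ by
$$m_+=b\,(R-1),\qquad m_-=b\,(R+q). \tag{2}$$
With $z=1/\lambda$, Krön's transition and return functions are $d(z)=1/R(\lambda)$ and $f(z)=\lambda/(bR)(\lambda)$. So the Julia set $J$ of $R$ is the reciprocal of $\mathcal J$. We write $R^n$ for iterates.

Let $Z_\pm$ and $S_\pm$ be the sets of zeros and finite poles of $m_\pm$. Let $\mathcal N$ be the set of eigenvalues of $P_K$ having an eigenfunction that vanishes on $B$. Define the finite sets
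$$E_0=\mathcal N\cup(Z_+\cap Z_-)\cup(S_+\cap S_-),$$
$$E_1=\begin{cases}Z_-&\text{if }-q\in\sigma(K),\\ \emptyset&\text{otherwise,}\end{cases}\qquad 
E_2=\begin{cases}S_+&\text{if }\operatorname{rank}(P_C+q)<\mu,\\ \emptyset&\text{otherwise,}\end{cases}$$
and $E=(E_0\cup E_1\cup E_2)\setminus\{-q\}$.

Call $\lambda$ *localized* if it has infinitely many linearly independent, finitely supported eigenfunctions.

**Theorem 1 (exact spectrum).** Every $K$-lattice $X$ satisfies
$$\sigma(X)=J\ \cup\ \big(\{-q\}\cap\sigma(K)\big)\ \cup\ \bigcup_{n\ge0}R^{-n}(E).$$
Every point of $\sigma(X)\setminus J$ is isolated in $\sigma(X)$ and localized.

**Theorem 2 (the Cantor conjecture).** Exactly one of the following holds.

(i) $\theta=2$, $m_+m_-=\lambda^2-1$, and $J=[-1,1]$.

(ii) $J$ is a Cantor set, and the spectrum of every $K$-lattice has upper box dimension less than $1$. In particular there is no absolutely continuous spectrum.

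If $k=\theta-1$, then (i) holds if and only if $K$ is a path.

Suppose now that $X$ has an origin $o$, and put $r=q\deg o$. Define $g$ and the positive measures $\nu,\nu'$ by
$$g(\lambda)=\big((\lambda-P_X)^{-1}\delta_o\big)(o)=\int\frac{d\nu(x)}{\lambda-x},\qquad \frac1{g(\lambda)}=\lambda-\int\frac{d\nu'(x)}{\lambda-x}.$$
Set $\varepsilon=1$ if $Z_+\cap Z_-=\emptyset$, and $\varepsilon=0$ otherwise. Set $\varepsilon'=1$ if both $S_+\cap S_-=\emptyset$ and $-q\in Z_+\cup Z_-$, and $\varepsilon'=0$ otherwise. Write $M_\rho$ for multiplication by $x$ on $L^2(\rho)$.

**Theorem 3 (spectral type).** The continuous part of $P_X$ is unitarily equivalent to the direct sum of $\varepsilon$ copies of $M_\nu$ and $(r-1)\varepsilon'$ copies of $M_{\nu'}$. Thus $P_X$ has pure point spectrum if and only if $\varepsilon=(r-1)\varepsilon'=0$. Otherwise, unless $K$ is a path, its singular continuous spectrum is exactly $J$.

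**Corollary 4.** Suppose $X$ has an origin and $K$ is not a path. Let $G(z)=\sum_n p^{(n)}(o,o)z^n$.

(a) $G$ is differentially transcendental over $\mathbb C(z)$.

(b) There are no constants $c>0$ and $\eta$ with $G(z)\sim c(1-z)^\eta$ as $z\uparrow1$.

If $K$ is a path, then $X$ is a star of half-lines and $G=(1-z^2)^{-1/2}$. So (a) proves the conjecture of [KM] for all $\theta$. Part (b) shows that the periodic factor in the Krön–Teufl expansion of $G$ at $1$ is non-constant, as they conjectured (see [KT] and [KM, §3]).

## 3. One decimation step

Let $e_p$ be the eigenprojections of $P_C$. Then $Q^*e_pQ=c_+(p)\Pi_++c_-(p)\Pi_-$ with $c_\pm(p)\ge0$, and
$$m_\pm(\lambda)=\lambda-\sum_p\frac{c_\pm(p)}{\lambda-p}. \tag{3}$$
We record four consequences.

**(M1)** The space $Q^*\ker(P_C-p)$ is the range of $Q^*e_pQ$. It is therefore the sum of those spaces $\operatorname{ran}\Pi_\pm$ for which $p\in S_\pm$. In particular $\sigma(P_C)=\mathcal N\cup S_+\cup S_-$.

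**(M2)** The boundary values of the solutions of $P_Ku=xu$ form the sum of those spaces $\operatorname{ran}\Pi_\pm$ for which $x\in Z_\pm$. Indeed, $\Lambda^{-1}$ is the compression of $(\lambda-P_K)^{-1}$ to $B$, and these boundary values are the range of its residue at $x$. In particular $\sigma(K)=\mathcal N\cup Z_+\cup Z_-$.

**(M3)** By (3), the zeros and poles of each $m_\pm$ are real and simple, and they interlace with zeros outermost. Thus $Z_\pm\subset I$ and $S_\pm\subset(-q,1)$. Both functions are negative on $(-\infty,-q)$ and positive on $(1,\infty)$. By (M2), $m_+(1)=0<m_-(1)$.

**(M4)** Since $(R-1)/(R+q)=m_+/m_-$,
$$R^{-1}(-q)=(S_+\setminus S_-)\cup(Z_-\setminus Z_+),\qquad R^{-1}(1)=(Z_+\setminus Z_-)\cup(S_-\setminus S_+).$$
In particular $R(1)=1$. At a common zero or a common pole, $m_+/m_-$ is finite and positive, so the value of $R$ lies outside $I$.

The off-diagonal entries of $\Lambda$ equal $-qb$. They are $O(1/\lambda)$, and they are not identically zero because $K$ is connected. As $bR\sim\lambda$, the point $\infty$ is a superattracting fixed point of $R$.

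**Lemma 5.** We have $R^{-1}(I)\subset I$ and $J=\bigcap_nR^{-n}(I)$. If an open set $U\subset\mathbb C$ meets $J$, then $R^n(U)\supset I$ for all large $n$.

*Proof.* For $w\in I$, (2) gives
$$b\,(R-w)=\frac{w+q}{1+q}\,m_++\frac{1-w}{1+q}\,m_-. \tag{4}$$
By (3) and (M3), this convex combination has no zeros off $I$. Also $b$ has no poles off $I$. So $R$ maps the simply connected domain $\Omega=\overline{\mathbb C}\setminus I$ into itself, and $R^n\to\infty$ on $\Omega$ by the Schwarz lemma.

The complement of the basin of $\infty$ is therefore $\bigcap_nR^{-n}(I)$. It has no interior, so it equals the boundary of the basin, which is $J$.

Finally, $R^n(U)$ eventually contains any compact set free of exceptional points [Be, §6.9]. Exceptional points are superattracting periodic points, so only $\infty$ can be exceptional. ∎

Let $X$ be a refinement of a tiled graph $Y$, and let $\lambda\notin\sigma(P_C)$. A function $y$ on $V(Y)$ has a unique extension $u$ with $(\lambda-P_X)u=0$ off $V(Y)$. Averaging $\Lambda$ over the cells at each vertex gives the usual decimation identity [Kr, MT2]:
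$$(\lambda-P_X)u=b(\lambda)\big(R(\lambda)-P_Y\big)y\quad\text{on }V(Y). \tag{5}$$
The operator on the right is the Schur complement of $\lambda-P_X$. Put
$$F=E_0\cup S_+\cup S_-\supset\sigma(P_C),\qquad F_n=\bigcup_{0\le j<n}R^{-j}(F).$$

**Lemma 6.** Let $Y$ be infinite, connected, locally finite and tiled, and let $X$ be a refinement of $Y$.

(a) Every point of $E_0$ is localized for $X$.

(b) For real $\lambda\notin F$, we have $\lambda\in\sigma(X)$ if and only if $R(\lambda)\in\sigma(Y)$. If $R(\lambda)$ is localized for $Y$, then $\lambda$ is localized for $X$.

(c) For $p\in S_+\setminus E_0$, the space $\ker(P_X-p)$ is isomorphic to the space of pairs $(y,t)\in\ell^2(Y)\oplus\ell^2(\text{tiles of }Y)$ with
$$P_Yy=-qy,\qquad m_-(p)\,y=0,\qquad N_Yt=0.$$
Finitely supported pairs give finitely supported eigenfunctions.

*Proof.* (a) There are three cases.

- For a point of $\mathcal N$, extend by zero an eigenfunction of one cell that vanishes on its boundary.
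- For a common zero, choose $v\in V(Y)$. By (M2), each cell at $v$ has an eigenfunction with boundary values $\delta_v$. Glue these together and extend by zero.
- For a common pole, choose two cells sharing a vertex $v$. By (M1), their interiors carry eigenfunctions $\varphi,\varphi'$ of $P_C$ with $Q^*\varphi=\delta_v$ and $Q^*\varphi'=-\delta_v$. Take $\varphi+\varphi'$.

Each construction can be made at infinitely many places with disjoint supports.

(b) If $b(\lambda)\ne0$, use (5). If $b(\lambda)=0$, then $m_+(\lambda)=m_-(\lambda)\ne0$. In that case the Schur complement is a nonzero scalar and $R(\lambda)=\infty$.

(c) By (M1), $\ker(P_C-p)$ is spanned by one function $\varphi$ with $Q^*\varphi=\mathbf 1$. Let $u$ be a function on $X$ and $y=u|_{V(Y)}$. The eigenvalue equation in the interior of $K_T$ is solvable exactly when $y|_T$ has sum zero. Its solutions are then $(p-P_C)^{-1}Q(y|_T)+t_T\varphi$, where the inverse is taken on $\varphi^\perp$. Moreover $u\in\ell^2$ exactly when $y$ and $t$ are in $\ell^2$.

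The equation at $v\in V(Y)$ becomes $\sum_{T\ni v}(m_-(p)y(v)-t_T)=0$. So the conditions are
$$N_Y^{\mathsf T}y=0,\qquad q\,m_-(p)\deg_Y(v)\,y(v)=(N_Yt)(v)\quad\text{for all }v.$$
Pairing the second with $y$ gives $q\,m_-(p)\|y\|^2=\langle t,N_Y^{\mathsf T}y\rangle=0$. Hence both sides of the second condition vanish. By (1), the first condition means $P_Yy=-qy$. ∎

Iterating (b) gives, for every $K$-lattice,
$$\sigma(X)\subset R^{-n}(I)\cup F_n. \tag{6}$$

## 4. Proof of Theorem 1

**Step 1: $J\subset\sigma(X)$, and all other spectral points are isolated.** Each $\sigma(X_n)$ is infinite, because the vectors $P_{X_n}^j\delta_x$ are linearly independent. Let an open set $U$ meet $J$, and choose $n$ with $R^n(U)\supset I$. Pick $w\in\sigma(X_n)\setminus R^n(F_n)$ and $\lambda\in U$ with $R^n(\lambda)=w$. Lemma 6(b) gives $\lambda\in\sigma(X)$. Hence $J\subset\sigma(X)$.

A point outside $J$ lies outside some closed set $R^{-n}(I)$. So by (6), every point of $\sigma(X)\setminus J$ is isolated, and is therefore an eigenvalue.

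**Step 2: the point $-q$.** Suppose $-q\notin J$. If exactly one of $m_\pm$ vanished at $-q$, then $R(-q)\in\{-q,1\}$, and Lemma 5 would give $-q\in J$. So $m_\pm(-q)$ are both zero or both negative. In either case $R(-q)\notin I$. By (M2) and Lemma 6(a),(b), for every $K$-lattice,
$$-q\in\sigma(K)\iff-q\in E_0\iff -q\in\sigma(X)\iff -q\text{ is localized}. \tag{7}$$

**Step 3: the kernel of $N_Y$.** Suppose again that $-q\notin J$, and let $Y=X_1$. We claim:

- if $\operatorname{rank}(P_C+q)=\mu$, then $\ker N_Y=0$;
- otherwise $\ker N_Y$ contains infinitely many independent, finitely supported vectors.

The graph $Y$ is a refinement of $X_2$, and its tiling induces a tiling of each cell. Split the incidence matrix of a cell into boundary rows $N_B$ and interior rows $N_C$. By (1), $\operatorname{rank}N_C=\operatorname{rank}(P_C+q)$. If this rank is $\mu$, then $N_Yt=0$ forces $t=0$ on every cell.

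Otherwise $\ker N_C\ne0$. Put $W=N_B(\ker N_C)\subset\mathbb C^B$. A vector $y_B$ is orthogonal to $W$ exactly when $N_B^{\mathsf T}y_B+N_C^{\mathsf T}y_C=0$ for some $y_C$. By (1), $W^\perp$ is thus the space of boundary values of solutions of $P_Ku=-qu$. By (M2) and Step 2, either $W=0$ for all cells or $W=\mathbb C^B$ for all cells.

In the first case, extend a nonzero vector of $\ker N_C$ by zero. In the second, take two cells sharing a vertex $v$, and add vectors of their kernels $\ker N_C$ whose images under $N_B$ are $\delta_v$ and $-\delta_v$. This proves the claim.

**Step 4: induction.** Let $\Sigma$ be the set in Theorem 1, and let $\lambda\notin J$. We show, for all $K$-lattices at once, that $\lambda$ is localized if $\lambda\in\Sigma$, and that $\lambda\notin\sigma(X)$ otherwise. We use induction on the least $n$ with $R^n(\lambda)\notin I$.

The case $n=0$ holds because $\Sigma$ and $\sigma(X)$ lie in $I$. The case $\lambda=-q$ is Step 2, which also shows that $-q\notin\bigcup_jR^{-j}(E)$ whenever $-q\notin J$. The case $\lambda\in E_0$ is Lemma 6(a). Two cases remain.

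*Suppose $R(\lambda)\ne-q$.* Also $R(\lambda)\neq1$, since $1\in J$. By (M4), $\lambda\notin S_+\cup S_-\cup Z_-$, so $\lambda\notin F\cup E$. Hence $\lambda\in\Sigma$ if and only if $R(\lambda)\in\Sigma$. Apply Lemma 6(b) and the induction hypothesis for $X_1$.

*Suppose $R(\lambda)=-q$.* Then $-q\notin J$ and $\lambda\in S_+\cup Z_-$. Moreover $\lambda\in\Sigma$ exactly when $\lambda\in E_1\cup E_2$. Apply Lemma 6(c) if $\lambda\in S_+$, and Lemma 6(b) otherwise. By Steps 1–3, $\lambda\in\sigma(X)$ exactly when
$$\lambda\in Z_-\text{ and }-q\in\sigma(K),\qquad\text{or}\qquad \lambda\in S_+\text{ and }\operatorname{rank}(P_C+q)<\mu,$$
and then $\lambda$ is localized. This is the condition $\lambda\in E_1\cup E_2$. ∎

## 5. Proof of Theorem 2

Put $s(\lambda)=(\lambda-1)(\lambda+q)$.

**Case 1: $R(I)\subset I$.** Then $J=I$ by Lemma 5. Also $m_+m_-=b^2\,(s\circ R)$, so $m_+$ and $m_-$ have opposite signs on $I$ outside a finite set.

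Each $m_\pm$ changes sign from negative to positive exactly at its zeros, and from positive to negative exactly at its poles. So in $(-q,1)$ the zeros of each function are the poles of the other. By (M3), $m_+m_-$ has no finite poles, and hence is a monic quadratic polynomial. It is negative on $(-q,1)$ and positive on $\mathbb R\setminus I$. Therefore
$$m_+m_-=s=\lambda^2+(q-1)\lambda-q.$$
But (3) gives $m_+m_-=\lambda^2+O(1)$. So $q=1$, and (i) holds.

**Case 2: $R(I)\not\subset I$.** We use a strict form of Löwner's lemma. Choose a nondegenerate closed interval $L\subset I$ with $R(L)\subset\Omega$. Put $I_n=R^{-n}(I)$ and $D=\deg R\ge 2$. The endpoints of the components of $I_n$ lie in $R^{-n}\{-q,1\}$, so there are at most $2D^n$ components.

Let $h_n$ and $h_L$ be the harmonic measures of $I_n$ and $L$ in $\Omega$. By Harnack's inequality there is $c\in(0,1)$, independent of $n$, with $h_n\ge c\,h_n(\infty)$ on the compact set $R(L)$.

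The function $h_n\circ R$ is bounded, nonnegative and harmonic on $\Omega$. With finitely many exceptions, its boundary values are $1$ on $I_{n+1}$, and at least $c\,h_n(\infty)$ on the disjoint set $L$. The maximum principle for bounded harmonic functions gives
$$h_n\circ R\ \ge\ h_{n+1}+c\,h_n(\infty)\,h_L .$$
Evaluating at $\infty$ yields $h_{n+1}(\infty)\le\kappa\,h_n(\infty)$, where $\kappa=1-c\,h_L(\infty)\in(0,1)$.

Harmonic measure at $\infty$ has density $1/(\pi\sqrt{|s|})\ge1/\pi$ on $I$. Hence $I_n$ has length at most $\pi\kappa^n$. Since $|F_n|=O(D^n)$, the set $I_n\cup F_n$ can be covered by $O(D^n)$ intervals of length $(\kappa/D)^n$. By Lemma 5 and (6), both $J$ and $\sigma(X)$ have upper box dimension at most
$$\frac{\log D}{\log D+\log(1/\kappa)}<1.$$
Julia sets are perfect, so $J$ is a Cantor set. Thus (ii) holds.

**The path criterion.** Let $k=\theta-1$. If $K$ is a path, then $R$ is a Chebyshev polynomial and $J=[-1,1]$ [Kr, Example 1]. Conversely, (i) gives $\theta=2$ and $k=1$, so it suffices to prove the following.

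*Claim.* Let $H$ be a finite connected graph with distinct vertices $v,w$ exchanged by an automorphism. Let $M_\pm$ be the eigenvalues, on the vectors $(1,\pm1)$, of the Schur complement of $\lambda\,\mathrm{Deg}-\mathrm{Adj}$ onto $\{v,w\}$. If $M_+M_-=\lambda^2-1$, then $H$ is a path from $v$ to $w$.

Since $M_\pm=\lambda\deg v+O(1)$, both $v$ and $w$ have degree one. If they are adjacent, we are done. If they have a common neighbour $x$, then
$$M_-=\lambda,\qquad M_+=\lambda-\frac2{\lambda\deg x}+O(\lambda^{-2}).$$
This forces $\deg x=2$, and again we are done.

Otherwise delete $v$ and $w$, and mark their two neighbours instead. The functions $M'_\pm$ of this smaller graph satisfy $M_\pm=\lambda-1/(\lambda+M'_\pm)$. Therefore
$$M'_\pm=\frac{\lambda M_\pm-(\lambda^2-1)}{\lambda-M_\pm}=M_\pm\,\frac{\lambda-M_\mp}{\lambda-M_\pm}.$$
So $M'_+M'_-=\lambda^2-1$, and the claim follows by induction. ∎

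## 6. Proof of Theorem 3

Here $k=\theta-1$, and $o$ lies in exactly $r$ tiles of each $X_n$. Label them $T_n^1,\dots,T_n^r$ so that $T_n^i$ lies in the cell replacing $T^i_{n+1}$. For a tile $T$ of $X_n$, let $X[T]$ be the subgraph of $X$ obtained from $T$ by the $n$ refinements.

The *arms* $X^i=\bigcup_nX[T_n^i]$ meet only in $o$. They exhaust $X$, because distinct vertices of $X_n$ are at distance at least $2^n$ in $X$. Each arm is a $K$-lattice with origin $o$ and $r=1$.

By (5), the return series at $o$ satisfy $G_{X_n}=f\cdot (G_{X_{n+1}}\circ d)$. Since $d(z)=O(z^2)$, it follows that $G=\prod_{n\ge0}f\circ d^n$. So $G(z)=\lambda g(\lambda)$, $\nu$ and $\nu'$ depend only on $K$, and
$$g=(g\circ R)/b. \tag{8}$$

Let $P^i$ be the compression of $P_X$ to $X^i\setminus\{o\}$. Let $\mathcal H_i$ be its cyclic subspace generated by the restriction of $P_X\delta_o$. Taking the Schur complement at $o$ in $X^i$ shows that the spectral measure of this vector is a multiple of $\nu'$, the same for all $i$. Thus
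$$\mathcal H=\mathbb C\delta_o\oplus\bigoplus_i\mathcal H_i\cong\mathbb C\oplus\big(L^2(\nu')\otimes\mathbb C^r\big)$$
reduces $P_X$. Its part $\mathbb C\oplus(L^2(\nu')\otimes\mathbf 1)$ is the cyclic subspace of $\delta_o$. On $L^2(\nu')\otimes\mathbf 1^\perp$ the operator acts by multiplication. Hence
$$P_X|_{\mathcal H}\cong M_\nu\oplus M_{\nu'}^{\oplus(r-1)}. \tag{9}$$

The next lemma uses symmetry in the spirit of Barlow–Kigami [BK] and Sabot [S1]. It does not require $\Gamma$ to act on the graphs $X[T]$.

**Lemma 7.** $P_X$ has pure point spectrum on $\mathcal H^\perp$.

*Proof.* The space $\mathcal H^\perp$ and the operator on it split over the arms, so assume $r=1$ and write $T_n=T_n^1$. Let $\xi\in\mathcal H^\perp$ have an atomless spectral measure $\rho$. We show that $\xi=0$.

For each vertex $x$, let $u_\lambda(x)$ be the density of $A\mapsto(\mathbf 1_A(P_X)\xi)(x)$ with respect to $\rho$. Then $\xi(x)=\int u_\lambda(x)\,d\rho(\lambda)$. For $\rho$-almost every $\lambda$,
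$$P_Xu_\lambda=\lambda u_\lambda,\qquad u_\lambda(o)=0,\qquad \lambda\in J^*:=J\setminus\bigcup_nF_n .$$
By (5), the restriction of $u_\lambda$ to $X_n$ solves the eigenvalue equation with parameter $R^n(\lambda)$. This equation at $o$ shows that $u_\lambda$ has sum zero on every $T_n$.

*Comparing tiles.* Fix $n$. For a tile $T$ of $X_n$, let $\|\cdot\|_T$ be the norm of $\ell^2(X[T])$. Then $\|\xi\|^2=\sum_T\|\xi\|_T^2$.

For $\lambda\in J^*$ and $y\in\mathbb C^{V(T)}$, let $H_T(\lambda)y$ be the extension of $y$ to $X[T]$ obtained by $n$ successive extensions as in (5). Then $(\lambda-P_{X[T]})H_T(\lambda)y$ vanishes off $V(T)$. On $V(T)$ it equals $\Lambda_n(\lambda)y$, where
$$\Lambda_n=\Big(\prod_{0\le j<n}b\circ R^j\Big)(R^n-P_T).$$
Self-adjointness of $P_{X[T]}$ gives
$$\langle H_T(\lambda)y,H_T(\lambda')y'\rangle_T=\Big\langle\frac{\Lambda_n(\lambda)-\Lambda_n(\lambda')}{\lambda-\lambda'}\,y,\ y'\Big\rangle_{\ell^2(T)},$$
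with the derivative when $\lambda=\lambda'$. The right side is unchanged by relabelling the vertices of the complete graph $T$. Hence every bijection $\gamma:V(T)\to V(T')$ between tiles of $X_n$ defines a linear isometry
$$U_\gamma:\ H_{T'}(\lambda)y\longmapsto H_T(\lambda)(y\circ\gamma)$$
on the finite-dimensional span of all the functions $H_{T'}(\lambda)y$, as $\lambda$ and $y$ vary.

*Averaging.* Identify the cell replacing $T_{n+1}$ with $K$. For $v\in B$, let $T(v)$ be the tile of this cell containing $v$, so that $T(o)=T_n$. The vertices of $T(v)$ are $v$ and its neighbours in $K$. So these tiles are distinct, and $\gamma\in\Gamma$ maps $T(o)$ onto $T(\gamma o)$.

By double transitivity, $\operatorname{ran}\Pi_-$ is an irreducible representation of $\Gamma$, with character $\chi(\gamma)=\#\operatorname{Fix}_B(\gamma)-1$. Put $a_\gamma=(\theta-1)\chi(\gamma)/|\Gamma|$. Since $u_\lambda$ has sum zero on $B$, we have $u_\lambda=\sum_\gamma a_\gamma\,u_\lambda\circ\gamma$ on $B$. By uniqueness of the extension, this holds on all of $K$. Restrict to $T(o)$, apply $H_{T(o)}(\lambda)$, and integrate:
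$$\xi|_{X[T(o)]}=\sum_{\gamma\in\Gamma}a_\gamma\,U_\gamma\big(\xi|_{X[T(\gamma o)]}\big).$$

If $\gamma o=o$, then $a_\gamma\ge0$. The stabilizer of $o$ has index $\theta$ and is transitive on $B\setminus\{o\}$. By Burnside's lemma, its coefficients $a_\gamma$ sum to $(\theta-1)/\theta$. Consequently
$$\frac1\theta\|\xi\|_{T_n}\le\Big(\sum_\gamma|a_\gamma|\Big)\big(\|\xi\|^2-\|\xi\|_{T_n}^2\big)^{1/2}.$$
As $n\to\infty$ we have $\|\xi\|_{T_n}\to\|\xi\|$. Hence $\xi=0$. ∎

It remains to classify $\nu$ and $\nu'$. We use a transfer operator, as Quint [Q] did in the Sierpiński case.

**Lemma 8.** Let $n_+=\beta(R-1)$ and $n_-=\beta(R+q)$, with $\beta$ rational. Suppose both have the form $\lambda-c_0-\sum_jc_j/(\lambda-p_j)$, with $c_j>0$, real $p_j$, and the same $c_0\in(-q,1)$. Let $\rho$ be a probability measure on $I$ whose transform $h(\lambda)=\int(\lambda-x)^{-1}d\rho(x)$ satisfies $h=(h\circ R)/\beta$.

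If $n_+$ and $n_-$ have a common zero, then $\rho$ is purely atomic. Otherwise $\rho$ is atomless with support $J$.

*Proof.* For $w\in I$, the function $n_w=\beta(R-w)$ is a convex combination of $n_\pm$, as in (4). So $1/n_w$ is the transform of the probability measure $\pi_w=\sum_{n_w(x)=0}\delta_x/n_w'(x)$. The functional equation says
$$\rho=\int\pi_w\,d\rho(w). \tag{10}$$
Let $Z$ be the set of common zeros of $n_\pm$. The quotients $n_\pm/n_w$ are finite wherever $R\ne w$. Hence $\pi_w$ is carried by $Z\cup R^{-1}(w)$.

Suppose $z_0\in Z$. Then $\pi_w(\{z_0\})\ge\delta:=1/\max n_\pm'(z_0)>0$ for all $w$. Let $A$ be the complement of the countable set $\bigcup_{n\ge0}R^{-n}(Z)$. We have $\pi_w(A)=0$ for $w\notin A$. So (10) gives $\rho(A)\le(1-\delta)\rho(A)$, and $\rho$ is purely atomic.

Suppose $Z=\emptyset$. Then (10) shows that $\rho$ is $R$-invariant, so $\rho(J)=1$. It also gives
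$$\rho(\{x\})=\pi_{R(x)}(\{x\})\,\rho(\{R(x)\})\qquad(x\in J).$$
If $x$ is an atom of maximal mass, then so is $R(x)$, and $\pi_{R(x)}=\delta_x$. Thus $n_{R(x)}=\lambda-x$, and $x=c_0$. The same argument applied to $R(x)$ gives $R(x)=c_0$. So the proper convex combination $n_{c_0}$ has no poles. This forces $n_+=n_-$, which is impossible. Hence $\rho$ is atomless.

Finally, let $w\in(-q,1)$ and $R(x)=w$. Then $n_+/n_-$ is finite and negative at $x$, so neither function has a pole there. Thus $n_w(x)=0$ and $\pi_w(\{x\})>0$. By (10), $R$ maps $\rho$-null open sets to $\rho$-null sets. Lemma 5 now shows that every open set meeting $J$ has positive measure. ∎

By (8), Lemma 8 applies to $\nu$ with $n_\pm=m_\pm$. So $\nu$ is purely atomic if $\varepsilon=0$, and atomless with support $J$ if $\varepsilon=1$.

For $\nu'$ we use a duality. If $h$ is the transform of a probability measure $\rho$ on $I$, then
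$$s(\lambda)h(\lambda)=\lambda-(1-q)+\int x\,d\rho(x)-\int\frac{|s(x)|\,d\rho(x)}{\lambda-x}. \tag{11}$$
The functions $1/m_\pm$ and $g$ are transforms of such measures with mean zero. So $n_\pm=s/m_\mp$ satisfy the hypotheses of Lemma 8, with
$$c_0=1-q,\qquad \beta=\frac{s}{b\cdot (s\circ R)}.$$

By (11), $sg$ maps the upper half-plane into itself and is asymptotic to $\lambda$. It has no zeros off $I$. Hence $h=1/(sg)$ is the transform of a probability measure $\rho$ on $I$. Equation (8) gives $h=(h\circ R)/\beta$. Applying (11) to $sh=1/g$ gives $\nu'=|s|\rho$.

The common zeros of $s/m_\pm$ are the common poles of $m_\pm$, together with $-q$ if neither $m_\pm$ vanishes there. The point $1$ is excluded because $m_+(1)=0$. Thus $\nu'$ is purely atomic if $\varepsilon'=0$, and atomless with support $J$ if $\varepsilon'=1$.

Theorem 3 now follows from (9), Lemma 7 and Theorem 2. ∎

## 7. Proof of Corollary 4

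(a) We use the following case of [DFM, Theorem C]. Let $a,d\in\mathbb C(z)$ with $d\ne0$ and $d(0)=d'(0)=0$. If $y\in\mathbb C((z))$ satisfies $y\circ d=ay$, then either $y$ is differentially transcendental or some positive power of $y$ is rational.

Suppose a power of $G$, and hence of $g$, is rational. Then $g$ is bounded near all but finitely many real points. Away from those points $\nu$ is absolutely continuous, so it vanishes there by Theorem 2. Thus $\nu$ has finite support. This contradicts the linear independence of the vectors $P_X^n\delta_o$.

(b) Suppose $g(1+t)\sim ct^\eta$ as $t\downarrow0$, and put $\tau=R'(1)$. By (2), (3) and (M3),
$$0<b(1)=\frac{m_-(1)}{1+q}<1,\qquad \tau\,b(1)=m_+'(1)>1.$$
Equation (8) gives $\tau^\eta=b(1)$, so $-1<\eta<0$. The Hardy–Littlewood–Karamata Tauberian theorem for Stieltjes transforms then gives $\nu([1-t,1])\sim c't^{1+\eta}$ with $c'>0$.

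Let $\psi$ be the contracting local inverse of $R$ at $1$. By Theorem 2, choose a nondegenerate interval $[x,x']$ just to the left of $1$ and disjoint from $\sigma(X)=\sigma(X_1)$. By Lemma 6(b), all the intervals $\psi^n[x,x']$ avoid $\sigma(X)$. By Koenigs linearization, $(1-\psi^n(x))/(1-\psi^n(x'))$ tends to a limit greater than $1$. This contradicts the asymptotics of $\nu$. ∎

## 8. Examples

Solving the eigenvalue equation in one cell gives the following. The *fork* is the path $v,c,w$ with a further path of length two attached at $c$, and $B=\{v,w\}$.

| $K$ | $m_+$ | $m_-$ | $\sigma(X)\setminus J$ | $(\varepsilon,\varepsilon')$ |
|---|---|---|---|---|
| Sierpiński | $\frac{(\lambda-1)(2\lambda+1)}{2\lambda-1}$ | $\frac{(4\lambda-1)(2\lambda+1)}{2(4\lambda+1)}$ | $\{-\frac12\}\cup\bigcup_nR^{-n}(\frac14)$ | $(0,1)$ |
| Vicsek | $\frac{(\lambda-1)(6\lambda-1)(3\lambda+1)}{18\lambda^2-15\lambda+1}$ | $\frac{(6\lambda-5)(3\lambda+1)}{9(2\lambda-1)}$ | $\{-\frac13\}\cup\bigcup_nR^{-n}(\frac56)$ | $(0,1)$ |
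| Fork | $\frac{(\lambda^2-1)(3\lambda^2-1)}{\lambda(3\lambda^2-2)}$ | $\lambda$ | $\emptyset$ | $(1,1)$ |

In the first two rows $\operatorname{rank}(P_C+q)=\mu$. The set $\mathcal N$ is $\{-\frac13\}$ in the second row and empty in the others. The first row agrees with [T] and [Q]. The third shows that Krön's lower bound can be attained by a Cantor set.

The path criterion needs the hypothesis $k=\theta-1$. Take triple edges $vx,wx'$ and single edges $vx',wx,xc,cx'$. Subdivide each of these ten edges once, and let $B=\{v,w\}$. With $t=2\lambda^2-1$,
$$m_+=\frac1{2\lambda}\cdot\frac{5t(t^2-1)}{5t^2-1},\qquad m_-=\frac1{2\lambda}\cdot\frac{5t^2-1}{5t}.$$
So $m_+m_-=\lambda^2-1$. Hence $m_+/m_-\le0$ on $I$, and $J=[-1,1]$. However, $R$ has finite poles, at $t^2=-1/15$, so it is not Möbius conjugate to a polynomial.

Hare, Steinhurst, Teplyaev and Zhou [HSTZ, Conjecture 1] proposed that an interval Julia set forces $R$ to be a Chebyshev polynomial. By Theorem 2 this is true for cell graphs with $k=\theta-1$. The last example shows that it fails for general cell graphs.
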